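\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Gh{{\widehat G}}
\def\g{{\mathfrak g}}
\def\Lap{{\mathcal L}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\irm{{\rm i}}
\def\drm{{\,{\rm d}}}
\def\jp#1{{\langle #1\rangle}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Repa}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal sharp G{\aa}rding inequality]
{The optimal gain in the subelliptic sharp G{\aa}rding inequality on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35S05; Secondary 22E30, 35H20}
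\keywords{Pseudo-differential operators, compact Lie groups, sub-Laplacians, G{\aa}rding inequality}

\begin{abstract}
We determine the optimal gain in the sharp G{\aa}rding inequality for the subelliptic H\"ormander classes on compact Lie groups. For every sub-Laplacian of step $\kappa\geq2$ and all $0\leq\delta<\rho\leq1$, the inequality holds with a gain $\theta>0$ if and only if
$\theta\leq 2\rho+\kappa+1-\sqrt{(\kappa+1)^2+4\kappa(\rho+\delta)}$.
This is more than the known gain and less than the expected gain $\rho-\delta$. We also show that the Fefferman--Phong inequality for global symbols fails whenever the Lie algebra is not abelian.
\end{abstract}

\maketitle

\section{Introduction}

The sharp G{\aa}rding inequality of H\"ormander \cite{Ho}, extended to systems by Lax and Nirenberg \cite{LN}, turns a sign condition on a full symbol into a lower bound for the operator, with an error of one order less. For scalar operators on $\R^n$, Fefferman and Phong \cite{FP} gained two orders. On a compact Lie group $G$ a full symbol is available globally, as a matrix-valued function on $G\times\Gh$. Ruzhansky and Turunen \cite{RT} proved that if $A\in\Psi^m(G)$ has a non-negative symbol, then
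\begin{equation}\label{EQ:main}
\Repa(Au,u)_{L^2}\geq-C\|u\|^2_{H^{(m-\theta)/2}},\qquad u\in C^\infty(G),
\end{equation}
with $\theta=1$. We call $\theta$ the \emph{gain}.

Cardona, Federico and Ruzhansky \cite{CFR} extended this theorem to the classes $S^{m,\Lap}_{\rho,\delta}$ of \cite{CR}. There the symbols and the Sobolev spaces are measured by a sub-Laplacian $\Lap$ of step $\kappa$, and the setting of \cite{RT} is $\kappa=\rho=1$, $\delta=0$. They obtained \eqref{EQ:main} with
\begin{equation}\label{EQ:CFR}
\theta=\frac{\rho-(2\kappa-1)\delta}{\kappa},\qquad\text{provided that}\quad\delta<\frac{\rho}{2\kappa-1},
\end{equation}
and they describe the inequality without dependence on $\kappa$, that is with $\theta=\rho-\delta$, as the expected one. For $\kappa=1$, systems were treated by Kowacs and Ruzhansky \cite{KR}. The difficulty for $\kappa\geq2$ is that the symbol of $\Lap$ does not commute with other symbols. It also arises on graded groups, see Fischer and Ruzhansky \cite{FR}. Lower bounds under an ellipticity assumption were derived from a Wick quantization by Benedetto, Fermanian Kammerer and Fischer \cite{BFF}.

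In this paper we find the exact gain. Set
\begin{equation}\label{EQ:theta}
\theta_*=\min\Big\{\rho-\delta,\ 2\rho+\kappa+1-\sqrt{(\kappa+1)^2+4\kappa(\rho+\delta)}\Big\}.
\end{equation}
This number is positive exactly when $\kappa\delta<\rho(1+\rho)$, and Theorem \ref{THM:Garding} then gives \eqref{EQ:main} with $\theta=\theta_*$. Theorem \ref{THM:optimal} shows that on \emph{every} compact Lie group, for \emph{every} sub-Laplacian of step $\kappa\geq2$, no gain $\theta>\max\{\theta_*,0\}$ is possible. For $\kappa\geq2$ we have
$$
\frac{\rho-(2\kappa-1)\delta}{\kappa}<\frac{2(\rho-\kappa\delta)}{\kappa+1}<\theta_*<\rho-\delta .
$$
Thus both the gain and the range in \eqref{EQ:CFR} are improved, while the expected inequality is false. For example, for the standard sub-Laplacian on ${\rm SU}(2)$ and $(\rho,\delta)=(1,0)$, the known gain was $1/2$, the expected one was $1$, and the true one is
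$$5-\sqrt{17}=0.876\ldots$$
For $\kappa=1$ we recover the gain $\rho-\delta$ of \cite{RT,CFR}. Proposition \ref{PROP:FP} shows that the gain $1$ in \cite{RT} is the best possible if the Lie algebra is not abelian. We do not discuss optimality for the other types $(\rho,\delta)$ when $\kappa=1$.

Let us indicate where \eqref{EQ:theta} comes from. At elliptic frequency $R$, the eigenvalues $\lambda$ of $(I+\Lap)^{1/2}$ lie roughly between $R^{1/\kappa}$ and $R$. As in \cite{RT,CFR,BFF}, we approximate $A$ by a positive operator using windows in $x$. A window of width $r$ produces the relative error $r^2\lambda^{2\delta}+r^{-2}\lambda^{-2\rho}$, so $r$ should depend on $\lambda$. To allow this we cut the symbol along the spectrum of $\Lap$ by the IMS localisation formula (see \cite{CFKS}). A cut at height $\lambda$ turns out to cost $(R\lambda^{-1-\rho})^2$, which is affordable above a certain height. Below that height one width has to serve all $\lambda$, and this leads to a quadratic inequality for $\theta$. The counterexample is built in the part of the spectrum which cannot be cut.

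The results are stated in Section \ref{SEC:results}. Section \ref{SEC:prelim} contains estimates for spectral cut-offs and for the positive approximation. We prove the lower bound in Section \ref{SEC:proof} and its optimality in Section \ref{SEC:optimal}.

\section{Sharp G{\aa}rding inequality}\label{SEC:results}

Let $G$ be a compact Lie group of dimension $n\geq1$. Elements of its Lie algebra $\g$ are regarded as left-invariant vector fields. We fix an $\Ad$-invariant inner product on $\g$ with an orthonormal basis $Y_1,\dots,Y_n$, and put $\E=(I-\sum Y_l^2)^{1/2}$. The symbol of $\E$ is the scalar $\jp\xi$, so $\E$ commutes with all left-invariant operators.

Let $\{X_i\}$ be a finite family generating $\g$, and let $\g^j$ be the span of its commutators of length at most $j$, with $\g^0=\{0\}$. The \emph{step} $\kappa$ is the least integer with $\g^\kappa=\g$. We write
$$
\Lap=-\sum_iX_i^2,\qquad \M=(I+\Lap)^{1/2},\qquad \|u\|_s=\|\M^su\|,
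$$
and denote the corresponding Sobolev space by $H^s$. Norms and inner products without a subscript, including operator norms, refer to $L^2(G)$.

A symbol $a(x,\xi)\in{\mathbb C}^{\dim(\xi)\times\dim(\xi)}$ is quantized as in \cite{RT-book}:
$$
\Op(a)u(x)=\sum_{[\xi]\in\Gh}\dim(\xi)\Tr\big(\xi(x)a(x,\xi)\widehat u(\xi)\big)=\int_Gk_x(y)\,u(xy^{-1})\drm y,
$$
where $\widehat{k_x}(\xi)=a(x,\xi)$. We identify symbols independent of $x$ with left-invariant operators. Thus $a(x)$ is the operator with the frozen symbol $a(x,\cdot)$, and $\|a(x)\|=\sup_\xi\|a(x,\xi)\|_{op}$. Products, adjoints and inequalities of symbols are understood with $x$ frozen, and $\Repa a=(a+a^*)/2$.

For $q\in C^\infty(G)$, the difference operator $\Delta_q$ multiplies the kernel $k_x$ by $q$. We fix a faithful real orthogonal matrix representation $\tau$ of $G$ containing $\Ad$, let $q_1,q_2,\dots$ be the entries of $\tau-I$, and write $\Delta^\alpha=\Delta_{q^\alpha}$. By $\partial^\beta$ we denote a product of $|\beta|$ of the fields $Y_l$, in any order, acting in $x$.

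Throughout, $0\leq\delta<\rho\leq1$. Following \cite{CR,CFR}, we write $a\in S^{m,\Lap}_{\rho,\delta}$ if for all $\alpha,\beta$
\begin{equation}\label{EQ:class}
\sup_{x\in G}\big\|\M^{-m'-t}\,\Delta^\alpha\partial^\beta a(x)\,\M^{t}\big\|<\infty,\qquad m'=m-\rho|\alpha|+\delta|\beta|,
\end{equation}
for $t=0$ and for $t=-m'$. By the three lines theorem, \eqref{EQ:class} then holds for $t=-m'/2$ as well. Any other strongly admissible collection of differences gives the same class, see Section \ref{SEC:symbols}. For $\kappa=1$ the operators with symbols in $S^{m,\Lap}_{1,0}$ form $\Psi^m(G)$, see \cite{RTW}. We denote by $\widetilde S^m$ the Fr\'echet space of symbols satisfying \eqref{EQ:class} for all real $t$.

Our main results are the following two theorems.

\begin{thm}\label{THM:Garding}
Let $\kappa\delta<\rho(1+\rho)$ and $m\in\R$, and let $\theta_*$ be given by \eqref{EQ:theta}. If $a\in S^{m,\Lap}_{\rho,\delta}$ and $\Repa a(x,\xi)\geq0$ for all $(x,[\xi])\in G\times\Gh$, then there is $C<\infty$ such that
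$$
\Repa(\Op(a)u,u)\geq-C\|u\|^2_{(m-\theta_*)/2}\qquad\text{for all }u\in C^\infty(G).
$$
\end{thm}

\begin{thm}\label{THM:optimal}
Let $\kappa\geq2$, $m\in\R$ and $\theta>\max\{\theta_*,0\}$. Then there is $a\in\widetilde S^m\subset S^{m,\Lap}_{\rho,\delta}$ with $a(x,\xi)\geq0$ for all $(x,[\xi])\in G\times\Gh$ such that
$$
\inf_{0\neq u\in C^\infty(G)}\frac{\Repa(\Op(a)u,u)}{\|u\|^2_{(m-\theta)/2}}=-\infty .
$$
\end{thm}

The second number in \eqref{EQ:theta} is the smaller root of
\begin{equation}\label{EQ:Q}
Q(\theta)=(2\rho-\theta)(2+2\rho-\theta)-2\kappa(\theta+2\delta).
\end{equation}
This polynomial is decreasing for $\theta\leq2\rho$. It is positive at $2(\rho-\kappa\delta)/(\kappa+1)$, and
$$
Q(0)=4\big(\rho(1+\rho)-\kappa\delta\big),\qquad Q(\rho-\delta)=(\rho+\delta)(2+\rho+\delta-2\kappa).
$$
Hence $\theta_*=\rho-\delta$ for $\kappa=1$, whereas $Q(\theta_*)=0$ and $\theta_*<\rho-\delta$ for $\kappa\geq2$. The other properties of $\theta_*$ stated in the introduction follow as well.

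In the setting of \cite{RT} there is an elementary obstruction to a larger gain. It is a counterpart of the failure of the Fefferman--Phong inequality for systems on $\R^n$, see Brummelhuis \cite{Br}.

\begin{prop}\label{PROP:FP}
If $\g$ is not abelian, there is a second order differential operator $A$ on $G$ with a non-negative symbol such that $\Repa(Au,u)\geq-C\|\E^su\|^2$ fails on $C^\infty(G)$ for every $C$ and every $s<1/2$.
\end{prop}

As in \cite{RT}, the lower bound yields a criterion for $L^2$ boundedness.

\begin{cor}\label{COR:L2}
Let $\kappa\delta<\rho(1+\rho)$. If $a\in S^{\theta_*,\Lap}_{\rho,\delta}$ and $\sup_{x,\xi}\|a(x,\xi)\|_{op}<\infty$, then $\Op(a)$ is bounded on $L^2(G)$.
\end{cor}

\section{Preliminary constructions}\label{SEC:prelim}

The constants implicit in $\lesssim$ and $\approx$ may depend on multi-indices and Sobolev exponents. They never depend on $x$, on $u$, on dyadic indices, or on the scale parameters $\lambda,\mu,r,R,\ell$.

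\subsection{On symbols and Sobolev spaces}\label{SEC:symbols}

From subelliptic theory we need only the estimate of Rothschild and Stein \cite{RS}:
\begin{equation}\label{EQ:RS}
\|u\|_N\approx\sum_{|I|\leq N}\|X_Iu\|,\qquad N=0,1,2,\dots,
\end{equation}
where $X_I$ is a product of $|I|$ of the fields $X_i$. By duality and interpolation, $X_i:H^s\to H^{s-1}$ is bounded for every real $s$. Each $Y_l$ is a combination of the $X_I$ with $|I|\leq\kappa$, so the commuting operators $\E$ and $\M$ satisfy
\begin{equation}\label{EQ:EM}
\E^{1/\kappa}\lesssim\M\lesssim\E .
\end{equation}

For $\mu\geq1$ let $\Lambda_\mu=(\mu^2+\Lap)^{1/2}$. By \eqref{EQ:RS}, $\|\Lambda_\mu^Nu\|\approx\sum_{|I|\leq N}\mu^{N-|I|}\|X_Iu\|$. Let $W$ be a smooth function on $G$ with values in a Hilbert space, with $|X_IW|\leq K\mu^{|I|}$ for $|I|\leq N$. Then
\begin{equation}\label{EQ:mult}
\|\Lambda_\mu^s(Wu)\|\lesssim K\|\Lambda_\mu^su\|,\qquad|s|\leq N .
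\end{equation}
Indeed, the product rule gives this for $s=N$, both for $u\mapsto Wu$ and for its adjoint, and we conclude by duality and interpolation. Every $Y\in\g$ is a combination, with smooth coefficients, of right-invariant fields. These commute with $\M$ and are dominated by $\E$. Thus
\begin{equation}\label{EQ:Y}
\|\M^sY\M^{-s}\E^{-1}\|\lesssim1,\qquad s\in\R .
\end{equation}

Expanding $g\in C^\infty(G)$ in its Peter--Weyl series, we can write $\Delta_gT$ as a rapidly convergent sum of operators $g'Tg''$, where $g',g''$ are matrix coefficients. By \eqref{EQ:mult}, $\Delta_g$ therefore preserves boundedness from $H^s$ to $H^t$. Every strongly admissible collection generates the ideal of smooth functions vanishing at the neutral element $e$. So the class defined by \eqref{EQ:class} does not depend on the collection.

Our differences obey the finite Leibniz formula (see \cite{RTW,RT})
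\begin{equation}\label{EQ:Leibniz}
\Delta^\alpha(ab)=\sum_{|\alpha'|,|\alpha''|\leq|\alpha|\leq|\alpha'|+|\alpha''|}C_{\alpha\alpha'\alpha''}\,(\Delta^{\alpha'}a)(\Delta^{\alpha''}b),
\end{equation}
and taking adjoints only permutes them. In particular, $\widetilde S^{m_1}\widetilde S^{m_2}\subset\widetilde S^{m_1+m_2}$ and $(\widetilde S^m)^*=\widetilde S^m$. If $\xi''$ occurs in $\xi\otimes\xi'$, then Minkowski's inequality for the Casimir operator of $\xi\otimes\xi'$ gives
\begin{equation}\label{EQ:tensor}
|\jp{\xi''}-\jp\xi|\leq\jp{\xi'} .
\end{equation}
Consequently $\Delta^\alpha$ enlarges the support of a symbol in $\jp\xi$ by a bounded amount.

For an operator $T$ we shall write
$$
T=O_\lambda(K)\quad\text{if}\quad\|(\M/\lambda)^s\,T\,(\M/\lambda)^t\|\lesssim K\quad\text{for all }s,t\in\R .
$$

\begin{lem}\label{LEM:sum}
If $\lambda_j=2^j\lambda_0$ and $T_j=O_{\lambda_j}(\lambda_j^m)$, then $\sum_j|(T_ju,v)|\lesssim\|u\|_{s+m}\|v\|_{-s}$ for every $s\in\R$.
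\end{lem}

\begin{proof}
Let $\omega_j=\min\{\M/\lambda_j,\lambda_j/\M\}$. Splitting $u$ and $v$ at $\M=\lambda_j$ gives $|(T_ju,v)|\lesssim\lambda_j^m\|\omega_j^Nu\|\|\omega_j^Nv\|$ for every $N$. Now use the Cauchy--Schwarz inequality and the bound $\sum_j\lambda_j^{2t}\omega_j^{2N}\lesssim\M^{2t}$, valid for $N>|t|$.
\end{proof}

\subsection{Spectral cut-offs}

We use the Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS}. For a self-adjoint operator $P$ and $f\in C_0^\infty(\R)$ it reads
\begin{equation}\label{EQ:HS}
f(P)=\frac1\pi\int_{\mathbb C}\bar\partial\widetilde f(\zeta)\,(P-\zeta)^{-1}\drm\zeta ,
\end{equation}
where ${\rm d}\zeta$ is the area measure and $\widetilde f\in C_0^\infty({\mathbb C})$ is an extension of $f$ with $\bar\partial\widetilde f=O(|{\rm Im}\,\zeta|^\infty)$.

\begin{lem}\label{LEM:cutoff}
Let $f\in C_0^\infty(\R)$ be real and let $\lambda\geq1$.
\begin{enumerate}
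\item[(i)] If $1\leq\mu\leq\lambda$, $|\nu|\lesssim\lambda^2$ and $T=f\big((\M^2-\nu)/(\lambda\mu)\big)$, then $\|\Delta^\alpha T\|\lesssim\mu^{-|\alpha|}$, and $\|[g,T]\|\lesssim\mu^{-1}\max_i\|X_ig\|_{L^\infty}$ for $g\in C^\infty(G)$.
\item[(ii)] We have $\Delta^\alpha f(\M/\lambda)=O_\lambda(\lambda^{-|\alpha|})$ if $f$ vanishes near $0$, and also if $f$ is constant near $0$ and $\alpha\neq0$.
\item[(iii)] If $f$ vanishes near $0$, then $\|\M^s\Delta^\alpha f(\E/\lambda)\M^{-s}\|\lesssim\lambda^{-|\alpha|}$ for all $s\in\R$.
\end{enumerate}
\end{lem}

Taking $\{X_i\}=\{Y_l\}$, we may also use (i) with $\E$ in place of $\M$.

\begin{proof}
Let $\ad^N$ denote an $N$-fold commutator with fixed smooth functions. Since $\tau(x^{-1}x')-I=\tau(x)^{-1}(\tau(x')-\tau(x))$, the operator $\Delta^\alpha T$ is a finite sum of terms $g\ad^{|\alpha|}T$ with smooth $g$. So in (i) and (ii) it suffices to estimate commutators.

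(i) Let $P=(\M^2-\nu)/(\lambda\mu)$. For bounded $\zeta$ we have $\|X_i(P-\zeta)^{-1}\|\lesssim\lambda|{\rm Im}\,\zeta|^{-1}$. Moreover,
$$
[g,P]=(\lambda\mu)^{-1}\sum_i\big(X_i\circ(X_ig)+(X_ig)X_i\big),
$$
$\ad^2P$ is a function of size $O(\mu^{-2})$, and $\ad^3P=0$. The resolvent identity now gives $\|\ad^N(P-\zeta)^{-1}\|\lesssim\mu^{-N}|{\rm Im}\,\zeta|^{-N-1}$. For $N=1$ only the norms $\|X_ig\|_{L^\infty}$ enter, because each $X_i$ stands next to a resolvent. It remains to apply \eqref{EQ:HS}.

(ii) Let $f$ vanish near $0$. We prove $\ad^Nf(\M/\lambda)=O_\lambda(\lambda^{-N})$ by induction on $N$, the case $N=0$ being clear. By interpolation we may take the exponents $s,t$ to be even integers. The operator $\ad^j(\M^{-s})$ then has order $-s-j$ on the Sobolev scale, since this holds for $\M^2$ and is inherited by inverses and products. Write
$$
f(\M/\lambda)=\lambda^{s+t}\M^{-s}f_1(\M/\lambda)\M^{-t},\qquad f_1(v)=v^{s+t}f(v).
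$$
Distributing the commutators, we get
$$
\|\M^s\ad^Nf(\M/\lambda)\,\M^t\|\lesssim\lambda^{s+t}\sum_{j+j'\leq N}\|\M^{-j}\ad^{N-j-j'}f_1(\M/\lambda)\,\M^{-j'}\| .
$$
Each summand is $O(\lambda^{-N})$, by the proof of (i) if $j=j'=0$ and by induction otherwise.

If $f$ is constant near $0$, put $f_2(v)=f(v)-f(2v)$. For $v>0$,
$$f(v)=\sum_{j\leq0}f_2(2^{-j}v)=f(0)-\sum_{j\geq1}f_2(2^{-j}v).$$
We apply the previous case to the first series if $s+t>|\alpha|$, to the second if $s+t<|\alpha|$, and interpolate if $s+t=|\alpha|$.

(iii) The kernel of $f(\E/\lambda)$ is central, and the span of the $q^\alpha$ with $|\alpha|$ fixed is invariant under conjugation. Hence $[X_i,\Delta^\alpha f(\E/\lambda)]$ is a fixed linear combination of the $\Delta^{\alpha'}f(\E/\lambda)$ with $|\alpha'|=|\alpha|$. For integers $s\geq0$ the claim follows from (i) and \eqref{EQ:RS}, and for other $s$ by duality and interpolation.
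\end{proof}

We fix $0\leq\chi\in C_0^\infty((1/2,2))$ with $\sum_{j\geq0}\chi(2^{-j}v)=1$ for $v\geq1$. Lemmas \ref{LEM:sum} and \ref{LEM:cutoff}, applied to $\sum_j\M^p\chi(2^{-j}\M)$, show that $\M^p\in\widetilde S^p$ for all $p\in\R$.

\subsection{Auxiliary positive operators}

Let $\varepsilon>0$ be fixed, let $R$ be large, and let $R^{-1}\lesssim r\leq R^{-\varepsilon}$. Let $E_R$ be the spectral projection of $\E$ onto $[R/4,4R]$. Take a real even function $0\neq w_0\in C_0^\infty(\{Z\in\g:|Z|<1\})$. Define $w$, supported near $e$, by $w(\exp rZ)=c_rr^{-n/2}w_0(Z)$, where $c_r\approx1$ is chosen so that $\|w\|=1$. With $w_z(x)=w(z^{-1}x)$ we put
$$
P_r(b)=\int_Gw_z\,b(z)\,w_z\drm z .
$$
This is the Wick quantization of \cite{BFF}, a variant with a fixed window of the operator $P$ in \cite{RT}. Since $(P_r(b)u,u)=\int(b(z)w_zu,w_zu)\drm z$, the condition $\Repa b\geq0$ implies $\Repa P_r(b)\geq0$.

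We call a symbol $b$, depending on the parameters, \emph{$r$-regular} if it is supported in $\jp\xi\lesssim R$ and if, for some $K$ and all $\alpha,\beta$,
$$
r^{|\beta|-|\alpha|}\|\Delta^\alpha\partial^\beta b(x)\|\lesssim R^{K-\varepsilon(|\alpha|+|\beta|)} .
$$

\begin{prop}\label{PROP:Wick}
Let $b$ be $r$-regular, $\Lambda=\Lambda_{1/r}$, $s,t\in\R$, and
$$[b]_{\alpha\beta}=r^{|\beta|-|\alpha|}\sup_x\|\Lambda^s\Delta^\alpha\partial^\beta b(x)\Lambda^t\|.$$
For every $N$ there is $N'$ such that
\begin{align}
\|E_R\Lambda^s\Op(b)\Lambda^tE_R\|&\lesssim\max_{|\beta|\leq N'}[b]_{0\beta}+R^{-N},\label{EQ:CV}\\
\|E_R\Lambda^s(\Op(b)-P_r(b))\Lambda^tE_R\|&\lesssim\max_{2\leq|\alpha|+|\beta|\leq N'}[b]_{\alpha\beta}+R^{-N}.\label{EQ:Wick}
\end{align}
\end{prop}

\begin{proof}
Let $|y|=\|\tau(y)-I\|_{HS}$, which near $e$ is comparable to the distance from $e$. Fourier inversion and the Weyl bound $\sum_{\jp\xi\lesssim R}\dim(\xi)^2\lesssim R^n$ show that the kernel of $b$ satisfies
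\begin{equation}\label{EQ:kernel}
(|y|/r)^j\,r^{|\beta|}\,|\partial_x^\beta k_x(y)|\lesssim R^{n+K-\varepsilon(j+|\beta|)},\qquad j=0,1,\dots
\end{equation}
On the range of $E_R$ we have $1\leq\Lambda\lesssim R$. So we may discard operators whose kernels are bounded by a sufficiently negative power of $R$.

Let $w_1\in C_0^\infty(\{|Z|<3\})$ be equal to $1$ for $|Z|\leq2$, and put $\widetilde w(\exp rZ)=w_1(Z)$. Since $\int w_z^2\drm z=1$, the kernels of $\Op(b)$ and $\int w_z^2\Op(b)\widetilde w_z\drm z$ differ only where $|y|\gtrsim r$. There they are $O(R^{-\infty})$ by \eqref{EQ:kernel}. Expand in a Fourier series on $[-\pi,\pi]^n$:
$$
w_1(Z)\,b(z\exp rZ)=\sum_{\nu\in{\mathbb Z}^n}e^{\irm\nu\cdot Z}b_\nu(z),\qquad
\|\Lambda^sb_\nu(z)\Lambda^t\|\lesssim(1+|\nu|)^{-N'}\max_{|\beta|\leq N'}[b]_{0\beta}.
$$
With $w^\nu=w^2e^{\irm\nu\cdot Z}$ we obtain
$$\int w_z^2\Op(b)\widetilde w_z\drm z=\sum_\nu\int w^\nu_z\,b_\nu(z)\,\widetilde w_z\drm z.$$
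Regard $w_z^\nu(x)$ and $\widetilde w_z(x)$ as functions of $x$ with values in $L^2(G,{\rm d}z)$, and fix an integer $N_0\geq|s|+|t|$. Then \eqref{EQ:mult} applies to them with $\mu=1/r$ and with the constants $Cr^{-n/2}(1+|\nu|)^{N_0}$ and $Cr^{n/2}$, respectively. The Cauchy--Schwarz inequality in $z$ and summation in $\nu$ give \eqref{EQ:CV}.

The kernel of $P_r(b)$ is $\int_Gw(v)\,w(vy^{-1})\,k_{xv^{-1}}(y)\drm v$. For $v=\exp Z\in\supp w$, Taylor's formula gives
\begin{align*}
w(vy^{-1})&=\sum_{|\alpha|<J}q^\alpha(y)\,D_\alpha w(v)+O\big(r^{-n/2}(|y|/r)^J\big),\\
k_{xv^{-1}}(y)&=\sum_{j<J}\frac{(-Z)^j}{j!}k_x(y)+O\Big(r^J\max_{|\beta|=J}\sup_x|\partial_x^\beta k_x(y)|\Big).
\end{align*}
Here $Z$ acts in $x$, and $D_\alpha$ is a left-invariant differential operator of order at most $|\alpha|$. Also $D_0=I$, and $D_\alpha\in\g$ for $|\alpha|=1$. By \eqref{EQ:kernel}, up to a kernel of size $O(R^{n+K-\varepsilon J})$,
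$$
P_r(b)=\sum_{|\alpha|,|\beta|<J}c_{\alpha\beta}\Op(\Delta^\alpha\partial^\beta b),\qquad|c_{\alpha\beta}|\lesssim r^{|\beta|-|\alpha|}.
$$
We have $c_{00}=1$. If $|\alpha|+|\beta|=1$ then $c_{\alpha\beta}=0$, because $\int wYw=0$ for $Y\in\g$ and because $w(v^{-1})=w(v)$. The remaining symbols $c_{\alpha\beta}\Delta^\alpha\partial^\beta b$ are $r$-regular, and \eqref{EQ:CV} applied to them gives \eqref{EQ:Wick}.
\end{proof}

\section{Proof of the sharp G{\aa}rding inequality}\label{SEC:proof}

In this section $a$ is as in Theorem \ref{THM:Garding}, $\theta=\theta_*$ and $s=(m-\theta)/2$. We use only that $0<\theta\leq\rho-\delta$ and $Q(\theta)\geq0$.

\subsection{Reduction to one elliptic frequency}

For $R=1,2,4,\dots$ let $a_R=\chi(\E/R)a=a\chi(\E/R)$. Then $\Repa a_R\geq0$. By \eqref{EQ:Leibniz}, \eqref{EQ:EM} and Lemma \ref{LEM:cutoff}(iii), the $a_R$ are bounded in $S^{m,\Lap}_{\rho,\delta}$. Here the first factorisation is used for $t=0$ in \eqref{EQ:class}, and the second for $t=-m'$.

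Expand $a_R(x)=\sum_i\varphi_i(x)a_{R,i}$ in an orthonormal basis of matrix coefficients, $\E\varphi_i=\nu_i\varphi_i$. Integration by parts gives $\|a_{R,i}\|\lesssim R^{|m|}(R^\delta/\nu_i)^{2J}$ for all $J$. By \eqref{EQ:tensor}, only the terms with $\nu_i>R/4$ contribute to $(I-E_R)\Op(a_R)$. Since $\delta<1$, it follows that
$$\|\E^N(I-E_R)\Op(a_R)\E^N\|\lesssim R^{-1}\quad\text{for every }N.$$
Moreover, $\Op(a_R)=\Op(a_R)E_R$ and $\sum_R\|E_Ru\|_s^2\lesssim\|u\|_s^2$. It is therefore enough to prove, uniformly for large $R$, that
\begin{equation}\label{EQ:shell}
\Repa(\Op(a_R)u,u)\geq-C\|u\|_s^2\qquad\text{whenever }u=E_Ru .
\end{equation}

\subsection{Construction of $b_j$ and $e_j$}

Put
$$
\lambda_0=R^{1/(1+\rho-\theta/2)}\geq R^{1/2},\qquad\lambda_j=2^j\lambda_0,\qquad r_j=\lambda_j^{-\delta-\theta/2}.
$$
The conditions $\theta\leq\rho-\delta$ and $Q(\theta)\geq0$ say precisely that
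\begin{equation}\label{EQ:r}
r_j^{-1}\leq\lambda_j^{\rho-\theta/2},\qquad r_0^{-1}\leq(R^{1/\kappa})^{\rho-\theta/2}.
\end{equation}
Choose real functions $f_0\in C_0^\infty(\R)$ and $f\in C_0^\infty((0,\infty))$ with $f_0=1$ near $0$ and $f_0(v)^2+\sum_{j\geq1}f(2^{-j}v)^2=1$ for $v\geq0$. Let $\phi_0=f_0(\M/\lambda_0)$, and $\phi_j=f(\M/\lambda_j)$ for $j\geq1$. The IMS formula reads
\begin{equation}\label{EQ:IMS}
a_R=\sum_{j\geq0}b_j+\frac12\sum_{j\geq0}e_j,\qquad b_j=\phi_ja_R\phi_j,\quad e_j=[\phi_j,[\phi_j,a_R]] .
\end{equation}
We have $\Repa b_j\geq0$. Only indices with $\lambda_j\lesssim R$ occur.

\begin{lem}\label{LEM:b}
The symbols $b_j$ and $e_j$ are $r_j$-regular, with $\varepsilon=\theta/(4\kappa)$. If $|\alpha|+|\beta|\geq2$, then
\begin{gather}
r_j^{|\beta|-|\alpha|}\Delta^\alpha\partial^\beta b_j=O_{\lambda_j}(\lambda_j^{m-\theta}),\qquad j\geq1,\label{EQ:bj}\\
r_0^{|\beta|-|\alpha|}\|\M^{-s}\Delta^\alpha\partial^\beta b_0\,\M^{-s}\|\lesssim1.\label{EQ:b0}
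\end{gather}
\end{lem}

\begin{proof}
Note that $e_j=\phi_j^2a_R+a_R\phi_j^2-2b_j$, so every term has a cut-off next to $a_R$.

Let $j\geq1$. By \eqref{EQ:Leibniz}, \eqref{EQ:class} and Lemma \ref{LEM:cutoff}(ii), we have $\Delta^\alpha\partial^\beta b_j=O_{\lambda_j}(\lambda_j^{m'})$ and $\|\Delta^\alpha\partial^\beta e_j\|\lesssim\lambda_j^{m'}$, with $m'$ as in \eqref{EQ:class}. By \eqref{EQ:r},
$$r_j^{|\beta|-|\alpha|}\lambda_j^{m'}\leq\lambda_j^{m-\theta(|\alpha|+|\beta|)/2}.$$
This proves the assertions for $j\geq1$.

Let $j=0$. On the support of $\Delta^\alpha\partial^\beta a_R$, the eigenvalues $\mu$ of $\M$ satisfy $R^{1/\kappa}\lesssim\mu\lesssim R$. For such $\mu$ the second inequality in \eqref{EQ:r} gives
\begin{equation}\label{EQ:key}
r_0^{|\beta|-|\alpha|}\mu^{m'}\lesssim\mu^{m-\theta(|\alpha|+|\beta|)/2}(1+\mu/\lambda_0)^{|\beta|}.
\end{equation}
For all $\alpha,t,N$ we also have
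\begin{equation}\label{EQ:phi0}
r_0^{-|\alpha|}\|\M^t(I+\M/\lambda_0)^N\Delta^\alpha\phi_0\,\M^{-t}\|\lesssim\lambda_0^{-\theta|\alpha|/2}.
\end{equation}
This is clear for $\alpha=0$, and otherwise follows from Lemma \ref{LEM:cutoff}(ii) and \eqref{EQ:r}. The same holds for $\phi_0^2$, and with the order of the factors reversed. Now \eqref{EQ:Leibniz}, the one-sided estimates \eqref{EQ:class}, \eqref{EQ:key}, and \eqref{EQ:phi0} with $t=0$ show that $b_0$ and $e_0$ are $r_0$-regular.

For \eqref{EQ:b0}, consider a term $(\Delta^{\alpha_1}\phi_0)(\Delta^{\alpha_2}\partial^\beta a_R)(\Delta^{\alpha_3}\phi_0)$ with $\sum|\alpha_i|\geq|\alpha|$. Put $l=\max\{0,2-|\alpha_2|-|\beta|\}$, so that $|\alpha_1|+|\alpha_3|\geq l$. Let $\Omega=\M^s(I+\M/\lambda_0)^{|\beta|+1}$. The symmetric case of \eqref{EQ:class} and \eqref{EQ:key} give
$$
r_0^{|\beta|-|\alpha_2|}\|\Omega^{-1}(\Delta^{\alpha_2}\partial^\beta a_R)\Omega^{-1}\|\lesssim\lambda_0^{\theta l/2}.
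$$
By \eqref{EQ:phi0} with $t=s$, the two outer factors contribute $\lambda_0^{-\theta(|\alpha_1|+|\alpha_3|)/2}\leq\lambda_0^{-\theta l/2}$.
\end{proof}

\subsection{The double commutators $e_j$}

A commutator with a function of $\Lap$ does not in general lower the order of a symbol. Above the height $\lambda_0$, however, it gains $\theta/2$.

\begin{lem}\label{LEM:e}
For all $j\geq0$ and all $\beta$ we have $r_j^{|\beta|}\partial^\beta e_j=O_{\lambda_j}(\lambda_j^{m-\theta})$.
\end{lem}

\begin{proof}
Fix $x$, and let $c=\partial^\beta a_R(x)$ and $m_1=m+\delta|\beta|$. For a left-invariant operator $T$ and $X\in\g$, differentiation of the convolution integral gives
$$
[X,T]=\sum_l(\Delta_{p_l}T)\,Y_l,\qquad p_l(y)=\langle\Ad(y)X-X,Y_l\rangle .
$$
The $p_l$ are linear combinations of the $q_i$. Also $[\Lap,T]=-\sum_i(X_i[X_i,T]+[X_i,T]X_i)$.

It follows by induction that $(\ad\Lap)^Nc$ is a linear combination of terms $V(\Delta^\alpha c)V'$ with $|\alpha|\leq N$. Here $V,V'$ are products of vector fields, $N+|\alpha|$ in total, of which at least $|\alpha|$ belong to $\{X_i\}$. Indeed, when $\ad\Lap$ falls on $\Delta^\alpha c$, it adds one difference, one $X_i$ and one $Y_l$. When it falls on a vector field, it replaces it by two, one of which is an $X_i$.

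Let $\Pi$ and $\Pi'$ be the spectral projections of $\M$ onto $[\lambda/C,C\lambda]$ and $[1,C\lambda]$. We estimate $\Pi V(\Delta^\alpha c)V'\Pi'$ for $\jp\xi\leq2R$. We treat $|\alpha|$ of the fields $X_i$ as operators of order one, and the other $N$ fields by \eqref{EQ:Y}. By \eqref{EQ:class} the weight $\M^{m_1-\rho|\alpha|}$ can be put on the side of $\Pi$. This gives the bound $R^N\lambda^{m_1+(1-\rho)|\alpha|}$, and the same works with $\Pi$ and $\Pi'$ exchanged. For $\lambda\gtrsim\lambda_0$ we have $R\lambda^{-1-\rho}\lesssim\lambda^{-\theta/2}$. Hence $c_N=\lambda^{-2N}(\ad\Lap)^Nc$ satisfies
\begin{equation}\label{EQ:adN}
\|\Pi c_N\Pi'\|+\|\Pi'c_N\Pi\|\lesssim\lambda^{m_1-N\theta/2},\qquad\lambda\gtrsim\lambda_0 .
\end{equation}

Now regard operators as block matrices indexed by pairs $(\mu,\mu')$ of eigenvalues of $\M$. Then $c_N$ is obtained from $c$ by multiplying the blocks by $((\mu^2-\mu'^2)/\lambda^2)^N$. Similarly $\partial^\beta e_j$ is obtained with the factor $F=(\phi_j(\mu)-\phi_j(\mu'))^2$, and this operation has norm at most $4$. By Fourier inversion, multiplication of the blocks by $F_1(\mu/\lambda,\mu'/\lambda)$ with $F_1\in C_0^\infty(\R^2)$ is bounded uniformly in $\lambda$.

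Choose a power of two $C_1$ such that $\phi_j(\mu)$ is constant for $\mu\leq2\lambda_j/C_1$ and for $\mu\geq C_1\lambda_j/2$. Let $J=[\lambda_j/C_1,C_1\lambda_j]$. On $J\times J$ we have
$$F=\big((\mu^2-\mu'^2)/\lambda_j^2\big)^2F_1(\mu/\lambda_j,\mu'/\lambda_j)$$
with $F_1\in C_0^\infty(\R^2)$. By \eqref{EQ:adN} with $N=2$, this part of $\partial^\beta e_j$ is $O_{\lambda_j}(\lambda_j^{m_1-\theta})$.

The other non-zero blocks lie in $O(\log R)$ disjoint rectangles outside $J\times J$. Each of them is contained in $[\lambda,2\lambda]\times[1,\lambda/2]$ or in its transpose, for some $\lambda\gtrsim\lambda_0$. There we can divide by $((\mu^2-\mu'^2)/\lambda^2)^N$ and use \eqref{EQ:adN} with any $N$. These parts are therefore $O(R^{-\infty})$, and remain so after multiplication by powers of $\M$. Finally, $r_j^{|\beta|}\lambda_j^{m_1}\leq\lambda_j^m$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:Garding}}

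Let $u=E_Ru$. By \eqref{EQ:IMS} and $\Repa P_{r_j}(b_j)\geq0$,
$$
\Repa(\Op(a_R)u,u)\geq-\sum_{j\geq0}\big|\big((\Op(b_j)-P_{r_j}(b_j))u,u\big)\big|-\sum_{j\geq0}|(\Op(e_j)u,u)| .
$$
Since $1/r_0\leq R^{1/\kappa}$, we have $\Lambda_{1/r_0}\approx\M$ where $\jp\xi\approx R$. So \eqref{EQ:Wick} and \eqref{EQ:b0} bound the term containing $b_0$ by $C\|u\|_s^2$.

For the other terms let $\Lambda=\Lambda_{1/r_j}$. Then $\M\leq\Lambda\leq\M+\lambda_j^{1-\theta/2}$, so $\Lambda/\lambda_j\leq2(\M/\lambda_j)^{\theta/2}$ where $\M\leq\lambda_j$. Hence, for every real $t$,
$$
(\Lambda/\lambda_j)^t\lesssim I+(\M/\lambda_j)^t,\qquad(\M/\lambda_j)^t\lesssim I+(\Lambda/\lambda_j)^{2t/\theta}.
$$
Thus the meaning of $O_{\lambda_j}$ is unchanged if $\M$ is replaced by $\Lambda$. Proposition \ref{PROP:Wick}, \eqref{EQ:bj} and Lemma \ref{LEM:e} now show that
$$
E_R(\Op(b_j)-P_{r_j}(b_j))E_R\quad(j\geq1),\qquad E_R\Op(e_j)E_R\quad(j\geq0)
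$$
are $O_{\lambda_j}(\lambda_j^{2s})$. Lemma \ref{LEM:sum} gives \eqref{EQ:shell}, and the theorem follows.\qed

\subsection{Proof of Corollary \ref{COR:L2}}

We argue as in \cite{RT}. Let $M=\sup_{x,\xi}\|a(x,\xi)\|_{op}$. The four symbols $MI\pm a$ and $MI\pm\irm a$ have non-negative real parts. Theorem \ref{THM:Garding} with $m=\theta_*$ gives $|(\Op(a)u,u)|\leq C\|u\|^2$, and polarisation finishes the proof.\qed

\section{Proof of the optimality}\label{SEC:optimal}

The symbol in Theorem \ref{THM:optimal} will contain two potential wells in $x$, a distance $d$ apart. They act on two different regions of the phase space, both at height $\M\approx L$. A further term forces the masses in these two regions to be equal. When $x$ is frozen it lies outside one of the wells, and this makes the symbol non-negative. However, the connection between the two regions passes through the much lower height $\M\approx\lambda_0$, where the symbol class allows a displacement in $x$ by $d$. A function can therefore occupy both wells at once.

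\subsection{Choice of the parameters}

Let $\kappa\geq2$, and fix $\vartheta$ with $\max\{\theta_*,0\}<\vartheta<\min\{\theta,\rho-\delta\}$. For a small fixed $\epsilon>0$ and for $\ell\to\infty$ we put
$$
\eta=\ell^{-\epsilon},\quad R=\frac{\ell^\kappa}\eta,\quad\lambda_0=\frac\ell{\eta^2},\quad\lambda_j=2^j\lambda_0,\quad d=\eta\lambda_0^{\vartheta/2-\rho},\quad L=d^{-1/(\delta+\vartheta/2)}.
$$
As $\epsilon\to0$, the ratio $\log L/\log\ell$ tends to $\varkappa=(2\rho-\vartheta)/(\vartheta+2\delta)$. The inequality $\vartheta<\rho-\delta$ means that $\varkappa>1$, and $Q(\vartheta)<0$ means that $\varkappa(1+\rho-\vartheta/2)<\kappa$. In particular $\kappa-\varkappa>\rho-\vartheta/2$. So we can fix $\epsilon$ such that, for large $\ell$,
\begin{equation}\label{EQ:par}
\lambda_0\leq\eta L,\quad\frac{L^{1+\rho}}R\leq\eta L^{\vartheta/2},\quad\frac1\ell+\frac LR\leq\eta d,\quad\lambda_0^{-\vartheta/2}+\lambda_0^{\vartheta-\theta}\leq\eta^2 .
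\end{equation}
Note also that $d\leq\eta$.

\subsection{Construction of oscillating functions}

Let $\gamma_0\in\g^*$ have norm one and vanish on $\g^{\kappa-1}$. Since $\g=\g^{\kappa-1}+[\g^{\kappa-1},\g^1]$, there is $Y\in\g^{\kappa-1}$ such that the numbers $c_i=\gamma_0([Y,X_i])$ form a unit vector. Necessarily $Y\notin\g^{\kappa-2}$. Since $\dim\g^1\geq2$, there is $\gamma_1\in\g^*$ such that the numbers $c_i'=\gamma_1(X_i)$ form a unit vector orthogonal to $(c_i)$. We set $X=\sum c_iX_i$.

Choose subspaces with $\g^j=V_1\oplus\dots\oplus V_j$ and $Y\in V_{\kappa-1}$. Let $D_\ell$ act on $V_j$ as multiplication by $\ell^j$, and let $\mathfrak h$ be a complement of $\R Y$ which is invariant under all $D_\ell$. Near $e$ we use the coordinates $(z,s)\in{\mathfrak h}\times\R$ given by
$$
x=\exp(y)\exp(tY),\qquad y=D_\ell^{-1}z,\quad t=s/R .
$$
We work in the regions $|z|\leq c_0$, $|s|\lesssim L$, with a small fixed $c_0$. By \eqref{EQ:par}, they lie within distance $O(\eta d)$ of $e$. Put
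$$\varpi=(s^2+\lambda_0^2)^{1/2}.$$

We call a function of $(z,s)$ \emph{tame} if it and all its derivatives along $\partial_z$ and $\varpi\partial_s$ are bounded uniformly in $\ell$. A \emph{tame operator} is a polynomial in these fields with tame coefficients, and $\T$ denotes any such operator. An \emph{amplitude} is a smooth function $g$, supported in one of the above regions, such that $\varpi^{1/2}g$ is tame. Tame operators preserve amplitudes. We define
$$
u[g](x)=C_\ell\,e^{\irm(R\gamma_0+\lambda_0\gamma_1)(y+tY)}g(z,s),
$$
where the constant $C_\ell$ is chosen so that $\|u[g]\|^2=(1+o(1))\int|g|^2\drm z\drm s$. In particular $\|u[g]\|^2\lesssim\log\ell$. For a differential operator $P$ on $G$ we define $\check P$ by $Pu[g]=u[\check Pg]$.

\begin{lem}\label{LEM:fields}
We have $\check Y=R\partial_s+\irm\lambda_0\gamma_1(Y)$, and
$$
\check X_i=\irm(c_is+c_i'\lambda_0)+\eta\varpi\T,\qquad\check W=\irm R\gamma_0(W)+\eta R\,\T\quad(W\in\g).
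$$
Consequently, $-\irm X$, $\M^2$ and $\E^2$ act on amplitudes as $s+\eta\varpi\T$, $\varpi^2(1+\eta\T)$ and $R^2(1+\eta\T)$, respectively.
\end{lem}

\begin{proof}
The first formula holds because $Y=\partial_t$ and $\gamma_0(Y)=0$. The components $(\dot y,\dot t)$ of $W\in\g$ at the point $x$ are determined by
$$
\frac{1-e^{-\ad y}}{\ad y}\,\dot y+\dot t\,Y=e^{t\ad Y}W .
$$
Thus $v:=\dot y+\dot tY=J(y)e^{t\ad Y}W$, where $J$ is analytic and $J(0)=I$. Since $[\g^i,\g^j]\subset\g^{i+j}$, the map $D_\ell(\ad y)D_\ell^{-1}$ is linear in $z$ with uniformly bounded coefficients. Hence $D_\ell J(y)D_\ell^{-1}$ is tame if $c_0$ is small.

In this proof $O(h)$ means $h$ times a tame function. For $W=X_i$ we have $v=v'+v''$, where
$$
v'=J(y)X_i=X_i+O(\eta),\qquad D_\ell v'=O(\ell),\qquad v''=t\big([Y,X_i]+O(\eta)\big).
$$
Since $R\gamma_0=\eta^{-1}\gamma_0\circ D_\ell$, the derivative of the phase is
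$$
(R\gamma_0+\lambda_0\gamma_1)(v)=O(\ell/\eta)+s\big(c_i+O(\eta)\big)+\lambda_0\big(c_i'+O(\eta)\big).
$$
Here $\ell/\eta=\eta\lambda_0$. The derivatives of the coordinates are
$$
\dot z=O(\ell)+O(t\ell^\kappa)=O(\eta\varpi),\qquad\dot s=O(R\ell^{2-\kappa})+O(s)=O(\eta\varpi^2).
$$
This gives the formula for $\check X_i$. For general $W$ we have $v=W+O(\eta)$, $\dot z=O(\ell^\kappa)=O(\eta R)$ and $\dot s=O(R)=O(\eta R\varpi)$. Together with $\lambda_0\leq\eta R$, this gives the formula for $\check W$. The last statement follows by composition.
\end{proof}

\begin{lem}\label{LEM:WKB}
Let $\lambda_0\leq\lambda\lesssim L$, and let $f$ lie in a bounded subset of $C_0^\infty(\R)$. Let $(P,p)$ be $(-\irm X/\lambda,s/\lambda)$ or $(\M^2/\lambda^2,\varpi^2/\lambda^2)$. For every amplitude $g$ and every $N$ there is an amplitude $g'$, supported in $\supp g\cap p^{-1}(\supp f)$, such that
$$
f(P)u[g]=u[f(p)g+\eta g']+O(\ell^{-N})\quad\text{in }L^2(G).
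$$
\end{lem}

\begin{proof}
By Lemma \ref{LEM:fields}, $\check P=p+\eta(1+p^2)^{1/2}\T$. Also $|(\varpi\partial_s)^jp|\lesssim(1+p^2)^{1/2}$ for all $j$. So for bounded non-real $\zeta$ the operator $T_\zeta=\eta^{-1}(p-\check P)(p-\zeta)^{-1}$ is tame, with bounds polynomial in $|{\rm Im}\,\zeta|^{-1}$. From $(\check P-\zeta)(p-\zeta)^{-1}=1-\eta T_\zeta$ we get
$$
(P-\zeta)^{-1}u[g]=\sum_{j<J}\eta^ju\big[(p-\zeta)^{-1}T_\zeta^jg\big]+\eta^J(P-\zeta)^{-1}u[T_\zeta^Jg].
$$
We insert this into \eqref{EQ:HS}, with $J$ large. The last term gives $O(\ell^{-N})$, and the term $j=0$ gives $u[f(p)g]$. The other terms give $\eta u[g']$ with an amplitude $g'$ supported in $\supp g$. At each point they are polynomials in $(p-\zeta)^{-1}$, so $g'$ vanishes where $p\notin\supp f$.
\end{proof}

\subsection{Auxiliary operator $S$}

Fix $0\leq\psi\in C_0^\infty((0,\infty))$ with $\psi=1$ on $[1/4,4]$, and write $\psi_\lambda=\psi(\M/\lambda)$. We say that a real function $F(s)$ \emph{has scale} $\lambda$ if $\lambda/4\leq\varpi\leq4\lambda$ on its support and $|F^{(j)}|\lesssim\lambda^{-j}$ for all $j$. To such a function we attach the self-adjoint left-invariant operator
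$$F^\sharp=\psi_\lambda\,F(-\irm X)\,\psi_\lambda.$$
By Lemma \ref{LEM:WKB}, it acts on amplitudes as multiplication by $F$, up to errors of the form described there.

Take a real $f\in C_0^\infty((1,2))$ with $\int f(v)^2\drm v/v=1$. Take a real $\omega\in C^\infty(\R)$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $f_\pm(s)=f(\pm s/L)$ and
$$
b(s)=\varpi(s)\int_{-\infty}^s\frac{f_-^2-f_+^2}{\varpi}\drm s' .
$$
Then $b/\varpi$ is tame and supported in $|s|\leq2L$. The functions $f_\pm$ have scale $L$. The function $2\lambda_0^{-1}b\,\omega'(s/\lambda_0)$ has scale $\lambda_0$. The function $F_j=\lambda_j^{-1}b\,\chi(\varpi/\lambda_j)$ has scale $\lambda_j$, and it vanishes unless $\lambda_j\lesssim L$. With $t_j=\min\{\lambda_j^{-\rho},\eta\lambda_j/R\}$ we define
\begin{gather*}
\Phi_\pm=f_\pm^\sharp,\qquad B=\big(2\lambda_0^{-1}b\,\omega'(s/\lambda_0)\big)^\sharp,\qquad
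\nabla_j=\frac{\lambda_j}{Rt_j}\big(e^{t_j(Y-\irm\lambda_0\gamma_1(Y))}-I\big),\\
K=\sum_{j\geq0}F_j^\sharp\,\nabla_j\,\psi_{\lambda_j},\qquad S=K-K^*+\Phi_+^2-\Phi_-^2 .
\end{gather*}
Here $e^{tY}$ is the right translation by $\exp(tY)$.

Finally, take $g_*\in C_0^\infty(\{|z|<c_0\})$ with $\int|g_*|^2=1$, and $\chi_1\in C_0^\infty(\R)$ equal to $1$ on $[-3,3]$. For $\nu\in\R$ let
$$
u_\nu=u[g_\nu],\qquad g_\nu=g_*(z)\,\chi_1(s/L)\,\varpi^{-1/2}e^{\irm\nu\omega(s/\lambda_0)} .
$$
We write $\iota_-=0$ and $\iota_+=1$.

\begin{lem}\label{LEM:S}
Uniformly for $\nu$ in a bounded set,
$$
\|(S-\irm\nu B)u_\nu\|\lesssim\eta\log^2\ell,\qquad\Phi_\pm u_\nu=e^{\irm\nu\iota_\pm}v_\pm+O(R^{-1}).
$$
Here $v_\pm=u[g_\pm]$ do not depend on $\nu$, the amplitudes $g_\pm$ are supported in $L\leq|s|\leq2L$, and $\|v_\pm\|\to1$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
The operator $\nabla_j$ acts on amplitudes exactly as $\lambda_j$ times the difference quotient in $s$ with the step $Rt_j\leq\eta\lambda_j$. If $g$ is supported where $\varpi\approx\lambda_j$, it follows that $\nabla_ju[g]=u[\lambda_j\partial_sg+\eta g']$ with an amplitude $g'$. The same holds for $-\nabla_j^*$. In $K$ and $K^*$ these operators are applied after $\psi_{\lambda_j}$, and their norms are bounded by a power of $\ell$. There are $O(\log\ell)$ indices $j$, and $\sum\lambda_jF_j=b$. So Lemma \ref{LEM:WKB} gives, for every amplitude $g$,
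$$
Su[g]=u\big[(2b\,\partial_s+b'+f_+^2-f_-^2)g\big]+O(\eta\log^2\ell).
$$
The differential operator on the right annihilates $\varpi^{-1/2}$, because $\varpi(b/\varpi)'=f_-^2-f_+^2$. Its coefficients are supported in $|s|\leq 2L$. Hence it maps $g_\nu$ to $2\irm\nu\lambda_0^{-1}b\,\omega'(s/\lambda_0)g_\nu$, which proves the first claim.

By Lemma \ref{LEM:WKB}, $\Phi_\pm u_0=u[g_\pm]+O(R^{-1})$, where $g_\pm=f_\pm g_0+\eta g'$ is supported in $\supp f_\pm$. The normalisations of $f$ and $g_*$ give $\|u[g_\pm]\|\to1$. The amplitude $g_\nu-e^{\irm\nu\iota_\pm}g_0$ vanishes near $\supp f_\pm$. By the support statement in Lemma \ref{LEM:WKB}, $\Phi_\pm(u_\nu-e^{\irm\nu\iota_\pm}u_0)=O(\ell^{-\infty})$.
\end{proof}

\subsection{The non-negative symbol}

We now replace the number $\nu$ by a central operator. The factor $e^{\irm\nu}$ in Lemma \ref{LEM:S} will then produce the displacement. Take a real $f_1\in C_0^\infty(\R)$ with $f_1(v)=v$ near $0$. For $\sigma\in\R$ put
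$$
\Xi=\frac{d}{2R}\,\E^2,\qquad\Xi_\sigma=d\lambda_0^\rho\,f_1\Big(\frac{\Xi-\sigma}{d\lambda_0^\rho}\Big),\qquad S_\sigma=S-\irm\,\Xi_\sigma B .
$$
Since $\Xi_\sigma$ commutes with $B$, we have the exact identity
\begin{equation}\label{EQ:flux}
\Repa S_\sigma=\Phi_+^2-\Phi_-^2 .
\end{equation}
Let $\Pi$ be the spectral projection of $\M$ onto $[\lambda_0/C_1,C_1L]$, where $C_1$ is so large that $\Pi\psi_\lambda=\psi_\lambda$ for all the scales used above. Let $\Psi$ be the sum of the $\psi_{\lambda_j}$ over those $j\in\mathbb Z$ for which $\lambda_j$ lies in this interval. Then $\Pi\leq\Psi\lesssim I$.

Fix a real $\varphi\in C^\infty(G)$ with $\varphi(e)=0$ and with differential $\gamma_0$ at $e$. The two wells are
$$
\Theta_\pm(x)=16L^\vartheta\sin^2\big(L^\delta(\varphi(x)+\iota_\pm d)\big).
$$
The two arguments of the sine differ by $L^\delta d=L^{-\vartheta/2}\leq1$, and $|\sin v|+|\sin v'|\geq|\sin(v-v')|$. Hence
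\begin{equation}\label{EQ:wells}
\max\{\Theta_+,\Theta_-\}\geq1,\qquad\Theta_\pm\leq16d^{-2}(\varphi+\iota_\pm d)^2,\qquad|\partial^\beta\Theta_\pm|\lesssim L^{\vartheta+\delta|\beta|}.
\end{equation}
We define
$$
a_\sigma(x)=\Theta_+(x)\Phi_+^2+\Theta_-(x)\Phi_-^2+\eta^{-1}S_\sigma^*S_\sigma+\eta\Psi-\Phi_+^2 .
$$

\begin{lem}\label{LEM:symbol}
We have $a_\sigma\geq0$. For $|\sigma|\leq3dR$ the symbols $a_\sigma$ are bounded in $\widetilde S^\vartheta$, uniformly in $\ell$ and $\sigma$.
\end{lem}

\begin{proof}
If $\Theta_+(x)\geq1$, then clearly $a_\sigma(x)\geq0$. Otherwise $\Theta_-(x)\geq1$. Then \eqref{EQ:flux} and $S_\sigma=\Pi S_\sigma$ give
$$a_\sigma(x)\geq\eta^{-1}S_\sigma^*S_\sigma+\eta\Pi-\Repa S_\sigma\geq0.$$

For $W\in\g$ we have $\|\Delta^\alpha e^{tW}\|\lesssim|t|^{|\alpha|}$. By Fourier inversion, $\|\Delta^\alpha F(-\irm X)\|\lesssim\lambda^{-|\alpha|}$ if $F$ has scale $\lambda$. By \eqref{EQ:par}, for $\lambda_j\lesssim L$,
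$$
\|\Delta^\alpha\nabla_j\|\lesssim\max\{\lambda_j^{1+\rho}/R,\ \eta^{-1}\}\,\lambda_j^{-\rho|\alpha|}\lesssim\eta\lambda_j^{\vartheta/2-\rho|\alpha|}.
$$
Lemma \ref{LEM:cutoff}(i) for $\E$, with $\lambda=2R$ and $\mu=\lambda_0^\rho$, gives $\|\Delta^\alpha\Xi_\sigma\|\lesssim\eta\lambda_0^{\vartheta/2-\rho|\alpha|}$.

Let $T$ be $\Phi_\pm^2$, $\Xi_\sigma B$ or a summand of $K$, and let $\lambda$ be its scale. Then $T$ has a factor $\psi_\lambda$ at each end. So \eqref{EQ:Leibniz} and Lemma \ref{LEM:cutoff}(ii) give $\Delta^\alpha T=O_\lambda(\eta\lambda^{\vartheta/2-\rho|\alpha|})$. By Lemma \ref{LEM:sum}, $\eta^{-1}S_\sigma$ is bounded in $\widetilde S^{\vartheta/2}$. In the same way $\Psi$ and $\Phi_+^2$ are bounded in $\widetilde S^0$, and by \eqref{EQ:wells} the symbols $\Theta_\pm\Phi_\pm^2$ are bounded in $\widetilde S^\vartheta$.
\end{proof}

\subsection{The test functions}

Fix a real $h\in C_0^\infty(\R)$ with $\int h^2=1$ and $\int(h')^2\leq1/64$. Let $\pi_\mu$ be the eigenprojection of $\Xi$ for the eigenvalue $\mu$, and put
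$$
U_\sigma=\sum_\mu h(\mu-\sigma)\,\pi_\mu\Pi\,u_{\mu-\sigma}\in C^\infty(G).
$$

\begin{lem}\label{LEM:U}
As $\ell\to\infty$, we have
\begin{gather}
\int_\R\|U_\sigma\|^2\drm\sigma\lesssim\log\ell,\qquad\int_\R\|S_\sigma U_\sigma\|^2\drm\sigma\lesssim\eta^2\log^4\ell,\label{EQ:U1}\\
\int_{|\sigma|\leq3dR}\|\Phi_+U_\sigma\|^2\drm\sigma\geq1-o(1),\qquad\int_\R\|\Theta_\pm^{1/2}\Phi_\pm U_\sigma\|^2\drm\sigma\leq\frac14+o(1).\label{EQ:U2}
\end{gather}
\end{lem}

\begin{proof}
The projections $\pi_\mu$ commute with all left-invariant operators. Since $d\lambda_0^\rho\to\infty$, we have $\Xi_\sigma\pi_\mu=(\mu-\sigma)\pi_\mu$ whenever $h(\mu-\sigma)\neq0$. Orthogonality and the substitution $\nu=\mu-\sigma$ give
$$
\int_\R\|S_\sigma U_\sigma\|^2\drm\sigma=\int_\R h(\nu)^2\|(S-\irm\nu B)u_\nu\|^2\drm\nu ,
$$
and similarly for $\|U_\sigma\|^2$. So \eqref{EQ:U1} follows from Lemma \ref{LEM:S}. The same computation shows that
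$$
\Phi_\pm U_\sigma=h_\pm(\Xi-\sigma)v_\pm+O(R^{-1})\quad\text{in }L^2(\R\times G),\qquad h_\pm(\nu)=e^{\irm\nu\iota_\pm}h(\nu).
$$
This error is harmless in \eqref{EQ:U2}, because $\Theta_\pm\lesssim R$.

By Lemma \ref{LEM:fields}, $\|(R^{-2}\E^2-I)v_\pm\|\lesssim\eta$. So up to $o(1)$ the function $v_+$ has its spectrum in $\E\leq2R$, where $0\leq\Xi\leq2dR$. Since $dR\to\infty$, the first inequality in \eqref{EQ:U2} follows.

For the second one, \eqref{EQ:wells} and Plancherel's theorem in $\sigma$ give
\begin{equation}\label{EQ:Planch}
\int_\R\|\Theta_\pm^{1/2}h_\pm(\Xi-\sigma)v_\pm\|^2\drm\sigma\leq\frac{16}{d^2}\int_\R|\widehat h(t-\iota_\pm)|^2\,\|(\varphi+\iota_\pm d)e^{\irm t\Xi}v_\pm\|^2\drm t,
\end{equation}
where $\widehat h$ is the unitary Fourier transform on $\R$. On the support of $v_\pm$ we have $\varphi=O(\eta d)$ and $Y_l\varphi=\gamma_0(Y_l)+O(\eta)$. Since $|\gamma_0|=1$, Lemma \ref{LEM:fields} gives
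$$
\irm[\Xi,\varphi]v_\pm=-\frac{\irm d}{2R}\sum_l\big(2(Y_l\varphi)Y_l+(Y_l^2\varphi)\big)v_\pm=d\,v_\pm+O(\eta d).
$$
The commutator $[\Xi,[\Xi,\varphi]]$ is $d^2R^{-2}$ times a fixed differential operator of order two. Hence its value on $e^{\irm t\Xi}v_\pm$ has norm $O(d^2)$, uniformly in $t$. Taylor's formula in $t$ now yields
$$
e^{-\irm t\Xi}\varphi\,e^{\irm t\Xi}v_\pm=-td\,v_\pm+O\big(\eta d(1+t^2)\big).
$$
So the norm on the right of \eqref{EQ:Planch} is at most $d|t-\iota_\pm|\,\|v_\pm\|+C\eta d(1+t^2)$. The right-hand side of \eqref{EQ:Planch} is therefore at most $16\int(h')^2+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:optimal}}

Let $p=(m-\vartheta)/2$, and put
$$\widetilde a_\sigma=\M^pa_\sigma\M^p,\qquad\widetilde U_\sigma=\M^{-p}U_\sigma.$$
By Lemma \ref{LEM:symbol}, the symbols $\widetilde a_\sigma$ with $|\sigma|\leq3dR$ are non-negative and bounded in $\widetilde S^m$. Let $T_\pm=[\Theta_\pm,(\M/L)^p\Phi_\pm]\Phi_\pm$, where $\Theta_\pm$ now acts as a multiplication operator. Then
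\begin{align*}
(\Op(\widetilde a_\sigma)\widetilde U_\sigma,\widetilde U_\sigma)={}&\sum_\pm\Big(\|\Theta_\pm^{1/2}\Phi_\pm U_\sigma\|^2+\big(T_\pm U_\sigma,(\M/L)^{-p}U_\sigma\big)\Big)\\
&+\eta^{-1}\|S_\sigma U_\sigma\|^2+\eta(\Psi U_\sigma,U_\sigma)-\|\Phi_+U_\sigma\|^2 .
\end{align*}

We first estimate the terms with $T_\pm$. Lemma \ref{LEM:cutoff}(i), Fourier inversion for $f_\pm(-\irm X)$, and \eqref{EQ:wells} give $\|T_\pm\|\lesssim L^{\vartheta+\delta-1}$, and here $\vartheta+\delta<1$. With $\Lambda=\Lambda_{L^\delta}$, \eqref{EQ:mult} gives $\|(\Lambda/L)^tT_\pm\|\lesssim L^\vartheta$ for every real $t$. Interpolating between $t=0$ and $t=-Np$ with $N$ large, we find $c>0$ such that $\|(\Lambda/L)^{-p}T_\pm\|\lesssim L^{-c}$. Since $L^\delta\leq1/d\leq\lambda_0$, we have $\Lambda\approx\M$ on the range of $\Pi$. So these terms are $O(L^{-c}\|U_\sigma\|^2)$.

Lemma \ref{LEM:U} now gives
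$$
\int_{|\sigma|\leq3dR}\Big(\Repa(\Op(\widetilde a_\sigma)\widetilde U_\sigma,\widetilde U_\sigma)+\eta\|U_\sigma\|^2\Big)\drm\sigma\leq\frac14+\frac14-1+o(1).
$$
For each large $\ell$ we may therefore choose $\sigma$ at which the integrand is negative. By \eqref{EQ:par},
$$\|\widetilde U_\sigma\|^2_{(m-\theta)/2}\lesssim\lambda_0^{\vartheta-\theta}\|U_\sigma\|^2\leq\eta^2\|U_\sigma\|^2.$$
Denoting the chosen symbol and function by $a^{(\ell)}$ and $U^{(\ell)}\neq0$, we obtain
$$
\Repa\big(\Op(a^{(\ell)})U^{(\ell)},U^{(\ell)}\big)\leq-c'\ell^{\epsilon}\,\|U^{(\ell)}\|^2_{(m-\theta)/2}
$$
with $c'>0$ independent of $\ell$.

Both $a^{(\ell)}(x)$ and $U^{(\ell)}$ are supported in the spectral interval $[\lambda_0/C_2,C_2L]$ of $\M$, for a fixed $C_2$. Let $\ell_i\to\infty$ so fast that these intervals are disjoint and $\sum_i\ell_i^{-\epsilon/2}<\infty$. Then
$$a=\sum_i\ell_i^{-\epsilon/2}a^{(\ell_i)}$$
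is a non-negative symbol in $\widetilde S^m$, and $\Op(a)U^{(\ell_i)}=\ell_i^{-\epsilon/2}\Op(a^{(\ell_i)})U^{(\ell_i)}$. At $u=U^{(\ell_i)}$ the quotient in Theorem \ref{THM:optimal} is at most $-c'\ell_i^{\epsilon/2}$, which tends to $-\infty$.\qed

\subsection{Proof of Proposition \ref{PROP:FP}}

Take $V,W\in\g$ with $[V,W]\neq0$, and put $W_x=\Ad(x^{-1})W$. The symbol
$$
a(x)=(W_x+\irm V)^*(W_x+\irm V)=-W_x^2-V^2+\irm[V,W_x]
$$
is non-negative, and $A=\Op(a)$ is a differential operator of order two. The function $\varphi(x)=\langle W_x,V\rangle$ is constant along the curves $t\mapsto x\exp(tV)$ and $t\mapsto x\exp(tW_x)=\exp(tW)x$. Moreover, $Z\varphi(x)=\langle Z,[V,W_x]\rangle$ for $Z\in\g$. For $u=e^{\irm\lambda\varphi}$ we therefore get
$$
(Au,u)=-\lambda\int_G|[V,W_x]|^2\drm x ,
$$
and the integral is positive. On the other hand, $\|\E^su\|^2=o(\lambda)$ as $\lambda\to\infty$ if $s<1/2$.\qed

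\end{document}
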